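\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Resonant and sequential tunneling through an interacting well:\\
exact equivalence and the largest possible size effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare resonant and sequential tunneling in a double barrier structure whose barriers have any transparency and whose well is an arbitrary many-body system. The two approaches agree exactly, term by term. Different transport regimes give different currents, and we determine how large the difference can be. If a signal sent into the well needs at least a time $\tau$ to return, the current through a barrier of energy-independent transmission $T=1-R$ departs from the classical sequential law by at most $(qT/\pi\tau)\arcsin\sqrt R$ per channel, at any bias. We find the optimal bound at every temperature. It is attained by free electrons in an ideal Fabry-Perot cavity, so no interaction can produce a larger size effect. For a well without backscattering, the whole current-voltage characteristic therefore stays within $qT_s/\tau$ per channel of the classical line, where $T_s=T_1T_2/(1-R_1R_2)$.
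\end{abstract}

\maketitle

\section{Introduction}

The current through a double barrier is usually computed in one of two ways. In the resonant tunneling approach \cite{tsu} one starts from the transmission and reflection of the whole structure. In the sequential tunneling approach \cite{luryi} one starts from the states of the well, and counts the transitions across each barrier.

Weil and Vinter found that the two calculations give the same current \cite{weil}. Scattering in the well was included phenomenologically in Refs.~\onlinecite{jonson,buttiker}. Iannaccone and Pellegrini \cite{ip} separated the question of the \emph{approach} from that of the transport \emph{regime}, a distinction we shall keep. They obtained the equivalence of the approaches in all regimes, for opaque barriers and for collisions described by one mean free path and one quasi-Fermi level.

Microscopic theories have removed some of these restrictions. For a tunnel Hamiltonian, the Meir-Wingreen formula gives the exact current in terms of the Green functions of an interacting well \cite{mw}, and rate equations have been derived by the same technique \cite{rate}. For a single level with energy-independent couplings, phonons do not change the integrated transmission \cite{wjw}. Krainov, Dmitriev and Averkiev treated barriers of any transparency, with a classical random potential in the well, and followed the crossover to the classical transmission probability \cite{krainov}. Interacting wires have been studied by the renormalization group \cite{polyakov}.

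These results either leave the Green functions of the well undetermined, or compute them for a particular model. They do not tell us how far the current can be from the classical sequential value when the scattering mechanism is unknown. This is the question we answer.

In Sec.~III we obtain the equivalence of Ref.~\onlinecite{ip} as an exact identity, for any transparency and any interaction in the well. This step is a scattering counterpart of the Meir-Wingreen formula, in which the coupling is the actual transmission probability of the barrier.

Section IV contains the main result, which to our knowledge is new. We solve exactly the problem of maximizing the size effect over all wells with a given minimum return time, at any transparency and temperature. The maximum is reached by the ideal coherent cavity. This turns the classical sequential law into a statement with an optimal error bound, independent of the bias and of the nature and strength of the collisions.

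The closest mathematical results we know are Beurling's extremal majorant of a step \cite{vaaler}, which corresponds to an opaque barrier at zero temperature, and H\"ormander's inequality for functions with a spectral gap \cite{hormander}. Analyticity and subunitarity at Matsubara frequencies have recently been used to bound a different quantity, the anharmonicity of noninteracting Josephson junctions \cite{akhmerov}.

\section{Transport model}

We set $\hbar=k_B=1$ and measure currents in particles per unit time, restoring $h$ and the charge $q$ where useful. Temperature is denoted by $\Theta$. We use the input-output description of fermion beams \cite{gardiner}, with linear dispersion in the electrodes and at the barriers.

\subsection{Double barrier structure}

Let $\alpha$ label the transmission eigenchannels of the two barriers, spin included. Each channel has four Heisenberg fields, normalized to unit flux. The field $c_\alpha$ arrives at the barrier from the electrode, and $b_\alpha$ arrives from the well. The field $o_\alpha$ leaves toward the electrode, and $a_\alpha$ leaves toward the well. The barriers are elastic, so with a suitable choice of phases
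\begin{equation}
o_\alpha=-\sqrt{R_\alpha}\,c_\alpha+\sqrt{T_\alpha}\,b_\alpha,\qquad
a_\alpha=\sqrt{T_\alpha}\,c_\alpha+\sqrt{R_\alpha}\,b_\alpha,
\label{barrier}
\end{equation}
where $0<T_\alpha=1-R_\alpha<1$. In Sec.~III the $T_\alpha$ may depend on energy, and Eq.~(\ref{barrier}) then holds for each Fourier component. In Sec.~IV they are constant unless stated otherwise.

The well may contain electron-electron interactions, phonons, disorder and additional reservoirs, and may mix the channels. We assume the following.

(i) The contacts are ideal. The $c_\alpha$ are free fields in gauge-invariant Gaussian states with occupations $f_\alpha(E)$. They are independent of each other and of the initial state of the well and its environment. The $o_\alpha$ propagate freely and never return.

(ii) A stationary state with finite currents has been reached. It need not be unique.

For two fermionic fields we define the spectral density and its occupied part,
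\begin{equation}
A[X,Y]=\int dt\,e^{iEt}\langle\{X(t),Y^\dagger(0)\}\rangle,\qquad
C[X,Y]=\int dt\,e^{iEt}\langle Y^\dagger(0)X(t)\rangle .
\end{equation}
For any set of fields, $C$ and $A-C$ are positive semidefinite matrices. Free propagation and the equal-time anticommutators give
\begin{equation}
A[c_\alpha,c_\beta]=A[o_\alpha,o_\beta]=\delta_{\alpha\beta}.
\label{car}
\end{equation}
Since $a$ and $b$ are linear combinations of $c$ and $o$, the Cauchy-Schwarz inequality shows that all their spectral densities are ordinary functions of $E$.

Assumption (i) has a useful consequence. For every field $X$ that is odd in fermion operators, however nonlinear,
\begin{equation}
C[X,c_\beta]=A[X,c_\beta]\,f_\beta .
\label{gauss}
\end{equation}
Indeed, an incoming mode $c$ of occupation $f$ contributes the factor $(1-f)cc^\dagger+fc^\dagger c$ to the initial density matrix $\varrho$. Hence $(1-f)\varrho c^\dagger=fc^\dagger\varrho$. Multiplying by $X$ and taking the trace gives $(1-f)\langle c^\dagger X\rangle=f\langle Xc^\dagger\rangle$, which is Eq.~(\ref{gauss}).

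\subsection{Return time}

We say that channel $\alpha$ has return time at least $\tau>0$ if
\begin{equation}
\langle\{b_\alpha(t),c_\alpha^\dagger(0)\}\rangle=0\qquad\text{for }t<\tau .
\label{delay}
\end{equation}
This is a condition on the speed of signals. It does not limit the dwell time or the strength of the collisions. Causality guarantees it in two standard situations.

In the first, a collision-free spacer of length $d$ adjoins the barrier, and the rest of the well is arbitrary, with no restriction on the range of its interactions. Then $\tau=2d/v$, where $v$ is the largest electron velocity in the spacer.

In the second, collisions occur over the whole width $w$ of the well, but the two directions of motion have separate environments and communicate only at the barriers. Two mutually screened Hall edges are an example. A signal must then reach the other barrier before it returns, and $\tau=2w/v_{\max}$, where $v_{\max}$ is the largest signal velocity.

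Condition (\ref{delay}) is not used in Sec.~III. In Sec.~IV\,D we estimate the effect of violating it.

\section{The two approaches to transport}

\subsection{Resonant tunneling approach}

The elastic scattering matrix of the whole structure is $S_{\alpha\beta}=A[o_\alpha,c_\beta]$. At each energy we write $o=Sc+\tilde o$. By construction $A[\tilde o,c]=0$, and Eq.~(\ref{gauss}) gives $C[\tilde o,c]=0$. Thus $\tilde o$ does not interfere with the incident waves: it describes the electrons re-emitted after a collision. From Eq.~(\ref{car}),
\begin{equation}
A[\tilde o,\tilde o]=1-SS^\dagger\ge0,\qquad\text{so that}\quad\|S\|\le1 .
\label{contr}
\end{equation}
The unitarity deficit measures inelastic scattering, as is familiar for quantum impurities \cite{zarand}.

The current entering through channel $\alpha$ is $J_\alpha=\int j_\alpha\,dE/2\pi$, where $j_\alpha=f_\alpha-C[o_\alpha,o_\alpha]$. Therefore
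\begin{equation}
j_\alpha=(1-|S_{\alpha\alpha}|^2)f_\alpha
-\sum_{\beta\ne\alpha}|S_{\alpha\beta}|^2f_\beta
-C[\tilde o_\alpha,\tilde o_\alpha].
\label{res}
\end{equation}
The three terms are the incident flux that is not coherently reflected, the flux coherently received from other channels, and the incoherent emission.

\subsection{Sequential tunneling approach}

This approach uses the waves that strike the barrier from inside. We define their density of states $\rho_\alpha$ and their occupation $F_\alpha\in[0,1]$ by
\begin{equation}
\rho_\alpha=A[b_\alpha,b_\alpha],\qquad \rho_\alpha F_\alpha=C[b_\alpha,b_\alpha].
\end{equation}
The normalization is such that $\rho_\alpha=1$ without size effects. In the notation of Ref.~\onlinecite{ip}, $\rho_\alpha$ corresponds to $\pi\hbar\nu_w\rho_w$, with $\nu_w$ the attempt frequency and $\rho_w$ the density of states of the well. The golden rule expression for the current is
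\begin{equation}
j'_\alpha=T_\alpha\rho_\alpha(f_\alpha-F_\alpha).
\label{seq}
\end{equation}

To sort the electrons by origin, let $s_{\alpha\beta}=A[b_\alpha,c_\beta]$ and $b=sc+\tilde b$. Equation (\ref{gauss}) again removes the cross terms, and we have
\begin{equation}
j'_\alpha=T_\alpha(\rho_\alpha-|s_{\alpha\alpha}|^2)f_\alpha
-T_\alpha\sum_{\beta\ne\alpha}|s_{\alpha\beta}|^2f_\beta
-T_\alpha C[\tilde b_\alpha,\tilde b_\alpha].
\label{seq3}
\end{equation}

\subsection{Equivalence of the approaches}

The first of Eqs.~(\ref{barrier}) gives
\begin{equation}
S_{\alpha\beta}=-\sqrt{R_\alpha}\,\delta_{\alpha\beta}+\sqrt{T_\alpha}\,s_{\alpha\beta},
\qquad \tilde o_\alpha=\sqrt{T_\alpha}\,\tilde b_\alpha .
\label{Ss}
\end{equation}
Hence the second and third terms of Eq.~(\ref{res}) equal those of Eq.~(\ref{seq3}). For the first terms, we expand $A[o_\alpha,o_\alpha]=1$ and $|S_{\alpha\alpha}|^2$:
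\begin{align}
1&=R_\alpha+T_\alpha\rho_\alpha-2\sqrt{R_\alpha T_\alpha}\,\re s_{\alpha\alpha},
\label{one}\\
|S_{\alpha\alpha}|^2&=R_\alpha+T_\alpha|s_{\alpha\alpha}|^2-2\sqrt{R_\alpha T_\alpha}\,\re s_{\alpha\alpha}.
\end{align}
Subtraction yields $1-|S_{\alpha\alpha}|^2=T_\alpha(\rho_\alpha-|s_{\alpha\alpha}|^2)$. We conclude that \emph{Eqs.~(\ref{res}) and (\ref{seq3}) agree term by term, at every energy and for any transparency.} No quasi-equilibrium distribution in the well has been assumed.

Equations (\ref{Ss}) and (\ref{one}) also give
\begin{equation}
\rho_\alpha=1+2\re u_\alpha,\qquad
u_\alpha\equiv\sqrt{\frac{R_\alpha}{T_\alpha}}\,s_{\alpha\alpha}
=\frac{R_\alpha+\sqrt{R_\alpha}\,S_{\alpha\alpha}}{1-R_\alpha}.
\label{echo}
\end{equation}
We call $u_\alpha$ the echo of the well. By Eq.~(\ref{contr}), its values lie in the disc
\begin{equation}
\Omega_r=\Big\{u:\Big|u-\frac{r^2}{1-r^2}\Big|\le\frac{r}{1-r^2}\Big\}
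=\Big\{\frac{\zeta}{1-\zeta}:|\zeta|\le r\Big\}
\label{disc}
\end{equation}
with $r=\sqrt{R_\alpha}$.

\section{Transport regimes and the size effect}

From now on $f_\alpha$ is a Fermi function, with chemical potential $\mu_\alpha$ and temperature $\Theta_\alpha$. Integrals over the Fermi sea are defined with a cutoff $\chi_\Lambda=\chi(E/\Lambda)$ and $\Lambda\to\infty$. Here $\chi$ is smooth, has compact support, and equals one near the origin.

The total flux carried by a field is $I[X]=\int(C[X,X]-f_0)\,dE/2\pi$. The common reference $f_0$ equals one for $E<0$ and zero otherwise, so that $I[c_\alpha]=\mu_\alpha/2\pi$. Integrating Eq.~(\ref{seq}), we obtain
\begin{equation}
J_\alpha=T_\alpha\Big(\frac{\mu_\alpha}{2\pi}-I[b_\alpha]\Big)+T_\alpha\delta_\alpha,
\qquad
\delta_\alpha=\delta[u_\alpha]\equiv\frac1\pi\int f_\alpha\re u_\alpha\,dE .
\label{law}
\end{equation}
The first term is the classical sequential law: the transparency times the difference of the fluxes incident from the two sides. Every departure from this law is contained in $\delta_\alpha$, which we call the size effect.

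The echo depends on the bias and on the many-body state, and in general cannot be computed. We know, however, that it belongs to the class $\mathcal E(r,\tau)$ of functions $u(E)=\int\hat u(t)e^{iEt}dt$ with values in $\Omega_r$ and with $\hat u=0$ for $t<\tau$. This information is enough to bound $\delta$.

\subsection{The largest possible size effect}

An ideal cavity with round trip time $\tau$ has the echo
\begin{equation}
u_\varphi=\frac{\zeta}{1-\zeta},\qquad \zeta(E)=r\,e^{i(E-\mu)\tau+i\varphi}.
\label{fp}
\end{equation}
As we verify below, its size effect is
\begin{equation}
D(\varphi)=\Theta\sum_{m\ge1}\frac{r^m\sin m\varphi}{\sinh(\pi m\Theta\tau)} .
\label{D}
\end{equation}
Our main result is the following. \emph{For $0<r<1$, $\tau>0$, $\Theta\ge0$ and every $u\in\mathcal E(r,\tau)$,}
\begin{equation}
|\delta[u]|\le\Delta(r,\tau,\Theta)\equiv\max_\varphi D(\varphi).
\label{main}
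\end{equation}
\emph{Ideal cavities attain the bound, and for $\Theta>0$ no other echo does. Moreover}
\begin{equation}
\Delta(r,\tau,\Theta)\le\Delta(r,\tau,0)=\frac{\arcsin r}{\pi\tau},
\qquad
\Delta(r,\tau,\Theta)\le\frac{\Theta\,r}{(1-re^{-\pi\Theta\tau})\sinh\pi\Theta\tau}.
\label{values}
\end{equation}

We set $\mu=0$ by shifting the energy. The proof first expresses $\delta$ through the values of $u$ at imaginary energies, and then compares $u$ with the best cavity. We use two standard facts \cite{garnett}. A bounded function whose time transform vanishes for $t<0$ extends to a bounded analytic function in the upper half plane. Such a function is determined, up to an imaginary constant, by the Schwarz integral of its real part.

The first fact, applied to $e^{-iE\tau}u$, gives $|u(z)|\le\|u\|_\infty e^{-\tau\im z}$. Hence
\begin{equation}
U(z)=-i\int_0^\infty u(z+iy)\,dy
\end{equation}
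is a primitive of $u$ with the same decay, bounded and continuous on the real axis. The same construction gives a bounded primitive $U_2$ of $U$. For any real $g$ of bounded variation, two integrations by parts give
\[
\int\chi_\Lambda\, g\,u\,dE=-\int\chi_\Lambda U\,dg+\int U_2\,d(\chi_\Lambda' g).
\]
The last term is $O(1/\Lambda)$. The limit therefore exists, does not depend on $\chi$, and satisfies
\begin{equation}
\frac1\pi\int g\,\re u\,dE=-\frac1\pi\int\re U\,dg .
\label{parts}
\end{equation}

Now take $g=f$ and $\Theta>0$, and close the contour in the upper half plane. Near the points $iy_n$, with $y_n=(2n+1)\pi\Theta$, the singular part of $-f'(z)$ is $-\Theta/(z-iy_n)^2$. We obtain
\begin{equation}
\delta[u]=2\Theta\sum_{n\ge0}\im u(iy_n).
\label{mats}
\end{equation}
Inserting $u_\varphi=\sum_{m\ge1}\zeta^m$ gives Eq.~(\ref{D}).

Let $\varphi_0$ be a global maximum point of $D$. Write $u_0=u_{\varphi_0}$, and with the corresponding $\zeta$ define
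\[
K=\frac{\zeta}{(1-\zeta)^2},\qquad K_n=K(iy_n).
\]
Since $\partial_\varphi u_\varphi=iK$ at $\varphi_0$, the condition $D'(\varphi_0)=0$ reads
\begin{equation}
\sum_{n\ge0}\re K_n=0 .
\label{stat}
\end{equation}

For an arbitrary $u\in\mathcal E(r,\tau)$ consider $H=(u-u_0)/K$. Because of the return time, $u/\zeta$ is bounded and analytic in the upper half plane, and so is $H$. For real $E$ the point $u_0(E)$ lies on the boundary of $\Omega_r$, and $K=\zeta\,du_0/d\zeta$ points along the outward normal there. Since the disc is convex and contains $u(E)$,
\begin{equation}
p(E)\equiv-\re H(E)\ge0 .
\end{equation}
The Schwarz integral for $H$ is
\begin{equation}
H(z)=i\gamma-\frac{i}{\pi}\int p(E)\Big[\frac1{z-E}+\frac{E}{1+E^2}\Big]dE,
\end{equation}
with $\gamma$ real.

We insert $u-u_0=KH$ in Eq.~(\ref{mats}). The sum and the integral can be interchanged, because $p$ is bounded and $K_n$ decays exponentially. The terms containing $\gamma$ and $E/(1+E^2)$ vanish by Eq.~(\ref{stat}). What remains is the identity
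\begin{equation}
\delta[u]=\Delta-\frac1\pi\int p(E)\lambda(E)\,dE,\qquad
\lambda(E)=2\Theta\sum_{n\ge0}\re\frac{K_n}{iy_n-E}.
\label{deficit}
\end{equation}
The weight $\lambda$ does not depend on $u$, and in the Appendix we prove that it is strictly positive. Hence $\delta[u]\le\Delta$.

Equality requires $p=0$, that is, $u=u_0+i\gamma K$. This point lies on a tangent to the disc, so $\gamma=0$ and $u=u_0$. The lower bound follows from the map $u(E)\mapsto u(-E)^*$, which preserves $\mathcal E(r,\tau)$ and reverses the sign of $\delta$.

As $\Theta\to0$, Eq.~(\ref{parts}) shows that $\delta[u]$ tends to its zero-temperature value $\re U(0)/\pi$. Meanwhile $D$ tends uniformly to $-\arg(1-re^{i\varphi})/\pi\tau$, whose maximum is $\arcsin r/\pi\tau$, at $\varphi_0=\arccos r$. This proves Eq.~(\ref{main}) at $\Theta=0$. Since the origin of energy was arbitrary,
\begin{equation}
|\re U(E)|\le\frac{\arcsin r}{\tau}\qquad\text{for all }E.
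\label{Ubound}
\end{equation}
Together with Eq.~(\ref{parts}), this gives the first of Eqs.~(\ref{values}). The second follows from Eq.~(\ref{D}) and $\sinh mx\ge e^{(m-1)x}\sinh x$. The proof is complete.

For comparison, Beurling's majorant \cite{vaaler} uses only $\rho\ge0$ and gives $|\delta|\le1/2\tau$ at zero temperature. H\"ormander's inequality \cite{hormander} uses the range of $\re u$ and gives $r/2\tau$. Both exceed $\arcsin r/\pi\tau$ for $0<r<1$.

\subsection{Bound on the current-voltage characteristic}

Equations (\ref{law}) and (\ref{main}) apply to each channel separately. To obtain a closed formula for the current, let barrier $i=1,2$ have $N$ channels of transparency $T_i$ and return time at least $\tau_i$. Let $I[a_i]$ and $I[b_i]$ denote fluxes summed over these channels. We suppose that no net charge leaks from the well, so the same current $J$ crosses both barriers.

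The net rate at which collisions reverse the direction of motion is
\[
J_B=I[a_1]-I[b_2].
\]
Equation (\ref{barrier}) conserves flux, so $I[a_1]=J+I[b_1]$, and hence $I[b_2]-I[b_1]=J-J_B$. We now divide Eq.~(\ref{law}) by $T_\alpha$, sum over the channels of each barrier, and subtract. With
\begin{equation}
\frac1{T_s}=\frac1{T_1}+\frac1{T_2}-1,\qquad T_s=\frac{T_1T_2}{1-R_1R_2},
\end{equation}
the result is
\begin{equation}
\frac{J}{T_s}+J_B-N\frac{\mu_1-\mu_2}{2\pi}
=\sum_{\alpha\in1}\delta_\alpha-\sum_{\alpha\in2}\delta_\alpha .
\label{balance}
\end{equation}
Writing $\Delta_i=\Delta(\sqrt{R_i},\tau_i,\Theta_i)$, we conclude that \emph{at every bias and in every stationary state}
\begin{equation}
\Big|\frac{J}{T_s}+J_B-N\frac{\mu_1-\mu_2}{2\pi}\Big|\le N(\Delta_1+\Delta_2).
\label{master}
\end{equation}
The right-hand side cannot be lowered for any values of the parameters. Equality holds if each spacer ends on a mirror, with the phases chosen so that $\delta_\alpha=\Delta_1$ at the first barrier and $\delta_\alpha=-\Delta_2$ at the second.

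If collisions conserve the number of electrons moving in each direction, then $J_B=0$, whatever energy they exchange. Setting $\mu_1-\mu_2=qV$ and $\tau_1=\tau_2=\tau$, we find for the electric current
\begin{equation}
\Big|J-N\frac{q^2}{h}T_sV\Big|
\le\frac{NqT_s}{\pi\tau}\big(\arcsin\sqrt{R_1}+\arcsin\sqrt{R_2}\big)
<\frac{NqT_s}{\tau}.
\label{strip}
\end{equation}
If instead collisions randomize the direction completely, so that $I[b_1]=I[b_2]$, then $J_B=J$. The same formula then holds with $T_1T_2/(T_1+T_2)$ in place of $T_s$.

The characteristic is thus confined to a strip around the classical line. The drop from a current peak to a later valley, and the separation of two branches in a bistable region, are both smaller than $2NqT_s/\tau$. The relative error of the classical current is below $h/(q|V|\tau)$.

\subsection{Coherent, sequential and completely incoherent regimes}

The strip is narrower when every coherent echo must be reflected by the opposite barrier. To state this condition we need the elastic amplitude of the well alone. Regard $T$ and $R$ as diagonal matrices in the channel index, and set
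\[
Z=A[a,c]=\sqrt T+\sqrt R\,s=T^{-1/2}(1+\sqrt R\,S).
\]
This matrix is invertible because $\|\sqrt R\,S\|<1$. The amplitude from $a$ to $b$ is then $M=sZ^{-1}$. Equation (\ref{Ss}) gives $Z^\dagger Z-s^\dagger s=1-S^\dagger S\ge0$, so $\|M\|\le1$. Solving $s=M(\sqrt T+\sqrt R\,s)$, we find that the echoes are the diagonal elements of
\begin{equation}
\sqrt R\,s\,T^{-1/2}=\sum_{m\ge1}(\sqrt R\,M)^m .
\label{series}
\end{equation}

Suppose that the well produces no coherent backreflection, that is, the blocks $M_{11}$ and $M_{22}$ vanish. Let $\eta\le1$ be an upper bound on $\|M_{12}\|\,\|M_{21}\|$ at all energies; $\eta=1$ is always allowed. The diagonal blocks of Eq.~(\ref{series}) then have the form $W(1-W)^{-1}$, with
\begin{equation}
\|W\|\le r=\eta\sqrt{R_1R_2}.
\label{reff}
\end{equation}
For any vector $x$,
\[
\|(W-r^2)x\|^2-r^2\|(1-W)x\|^2=(1-r^2)\big(\|Wx\|^2-r^2\|x\|^2\big)\le0,
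\]
and therefore
\begin{equation}
\Big\|W(1-W)^{-1}-\frac{r^2}{1-r^2}\Big\|
=\frac{\|(W-r^2)(1-W)^{-1}\|}{1-r^2}\le\frac r{1-r^2}.
\label{norm}
\end{equation}
All echoes thus lie in the smaller disc $\Omega_r$. For $J_B=0$ and equal temperatures, Eqs.~(\ref{main}) and (\ref{balance}) give
\begin{equation}
\Big|J-NT_s\frac{\mu_1-\mu_2}{2\pi}\Big|\le2NT_s\,\Delta\big(\eta\sqrt{R_1R_2},\tau,\Theta\big).
\label{fine}
\end{equation}

This bound covers three kinds of model.

(a) Noninteracting reservoirs are attached separately to the two directions, with any dependence of the coupling on position and energy, and draw no net current from either direction. Then $M$ is off-diagonal by construction.

(b) An arbitrary many-body system exchanges energy with the right-moving electrons only. The left-moving ones propagate freely, so $M_{11}=0$. The field $b_2$ depends on the electrodes only through the linear combination of $c_1$ and the delayed $c_2$ that feeds $a_1$. The rows of $A[b_2,c]$ therefore lie in the span of the $N$ independent rows of $A[a_1,c]$, and $M_{22}=0$.

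(c) A stationary classical random potential scatters in the forward direction, as in Ref.~\onlinecite{krainov}, but with any statistics. In each realization a round trip is a unitary operator on functions of time, and $W$ is $\sqrt{R_1R_2}$ times this operator. Equation (\ref{norm}) holds with $\eta=1$, and averaging does not increase the norm.

Equation (\ref{fine}) orders the three regimes of Refs.~\onlinecite{buttiker,ip}. In the \emph{coherent regime} of a ballistic well, $\eta=1$, $\tau=2w/v$, and the echo has the form (\ref{fp}). Equality holds when the round trip phase is $\varphi_0$ at $\mu_1$ and $-\varphi_0$ at $\mu_2$, modulo $2\pi$. This can be arranged at arbitrarily large bias. Letting $R_1,R_2\to1$ at $\Theta=0$ shows that the last constant in Eq.~(\ref{strip}) is optimal as well.

In the \emph{sequential regime}, consider model (a) with a constant mean free path $l$, so that the wave vector acquires the imaginary part $1/2l$ used in Ref.~\onlinecite{ip}. The echo again has the form (\ref{fp}), now with $\eta=e^{-w/l}$, and equality is attained in the same way. The constant mean free path is therefore the worst case among all the wells covered by Eq.~(\ref{fine}) that attenuate a round trip at least as strongly.

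In the \emph{completely incoherent regime}, $\eta\to0$ and the strip closes in proportion to $\eta$. By Eq.~(\ref{values}), both this strip and the general one of Eq.~(\ref{master}) also close as $\Theta e^{-\pi\Theta\tau}$ when the electrodes are heated, whatever the state of the well.

\subsection{Extensions and limits}

Condition (\ref{delay}) can fail. For instance, interactions next to a barrier scatter electrons off Friedel oscillations and return a prompt signal \cite{polyakov}. Since the optimal bound grows as $1/\tau$, some information on this signal is then necessary. Its modulus suffices.

Choose any $\tau>0$, and suppose that on $[0,\tau)$ the transform $\hat u$ is a function with $\int_0^\tau|\hat u|\,dt/t<\infty$. With $\Delta=\Delta(r,\tau,\Theta)$ we then have
\begin{equation}
|\delta[u]|\le\Delta+\int_0^\tau|\hat u(t)|
\Big[\frac{\Theta}{\sinh\pi\Theta t}+\frac{1+r}{r}\,\Delta\Big]dt .
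\label{prompt}
\end{equation}
To prove this, write $u=u_p+u_d$, where $u_p$ comes from $0\le t<\tau$, and put $\epsilon=(1+1/r)\int_0^\tau|\hat u|\,dt$. We may take $\epsilon>0$. The disc $\Omega_r$ contains all points of modulus at most $r/(1+r)$, and so it contains $-u_p/\epsilon$. By convexity $u_d/(1+\epsilon)\in\mathcal E(r,\tau)$, whence $|\delta[u_d]|\le(1+\epsilon)\Delta$.

For $u_p$, Eq.~(\ref{mats}) shows that each component $\hat u(t)e^{iEt}$ contributes at most $|\hat u(t)|\,\Theta/\sinh\pi\Theta t$. The cutoff can be removed under the time integral, since $|\int\chi_\Lambda fe^{iEt}dE|\le\text{const}/t$ uniformly in $\Lambda$. Adding the two parts gives Eq.~(\ref{prompt}).

Other weights can replace the Fermi function. Equations (\ref{parts}) and (\ref{Ubound}) give, for $u\in\mathcal E(r,\tau)$,
\begin{equation}
\Big|\int g\,(\rho-1)\frac{dE}{2\pi}\Big|\le\frac{\arcsin r}{\pi\tau}\operatorname{Var}g,
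\end{equation}
where $\operatorname{Var}g$ is the total variation. This covers nonthermal injection. With $g=Tf$ and $r=\sup_E\sqrt{R(E)}<1$, it also bounds the size correction to Eq.~(\ref{seq}) for an energy-dependent barrier, provided that $\hat u$ vanishes for $t<\tau$.

Finally, Eq.~(\ref{strip}) does not extend to three barriers. Take three equally spaced barriers with $T=1/2$ and no collisions. The formula for a periodic stack \cite{sprung} gives the transmission $[1+(3+4\cos\psi)^2]^{-1}$, where the phase $\psi$ is linear in energy. Its average over $\psi$ is
\[
\im\frac1{\sqrt{(3-i)^2-16}}=\im\frac1{1-3i}=\frac3{10},
\]
whereas the sequential value is $1/4$. The difference between the two currents grows linearly with the bias.

\section{Summary}

The resonant and sequential approaches give the same current, term by term, for barriers of any transparency and for any many-body well in a stationary state. The opaque barriers, the single mean free path and the quasi-equilibrium distribution of Ref.~\onlinecite{ip} are not needed.

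We have also found how much the transport regimes can differ. Given the minimum return time, the largest departure of a barrier from the classical sequential law is that of an ideal Fabry-Perot cavity, Eq.~(\ref{main}). This holds at every bias, temperature and transparency, and leads to the optimal bounds (\ref{master}) and (\ref{fine}) for the double barrier.

These bounds are absolute, so they are most informative when $q|V|$ or $k_B\Theta$ is large compared with $\hbar/\tau$. We have not determined the best constant at finite transparency when $J_B=0$ is the only information on the collisions. For $T_1=T_2=1/2$ and zero temperature, our results place the largest deviation between $q/9\tau$ and $q/6\tau$ per channel. The ratio of the two estimates tends to one for opaque barriers.

\appendix*
\section{Positivity of the weight $\lambda$}

We take $\mu=0$ and $\Theta>0$. Since $e^{-iy_n/\Theta}=-1$,
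\[
\frac1{iy_n-E}=f(E)\int_0^{1/\Theta}e^{(E-iy_n)t}\,dt .
\]
The weight in Eq.~(\ref{deficit}) is therefore
\begin{equation}
\lambda(E)=f(E)\int_0^{1/\Theta}e^{Et}L(t)\,dt,\qquad
L(t)=2\Theta\re\sum_{n\ge0}K_ne^{-iy_nt}.
\end{equation}
It is enough to show that $L(t)>0$ for $0<t<1/\Theta$.

Put $\kappa=\pi\Theta\tau$ and $\sigma=\pi\Theta t$, so that $0<\sigma<\pi$. Expanding $K=\sum_{m\ge1}m\zeta^m$ and summing over $n$, we get
\begin{equation}
L=\Theta\re\sum_{m\ge1}\frac{m\,r^me^{im\varphi_0}}{\sinh(m\kappa+i\sigma)}.
\label{L}
\end{equation}

We now use Euler's integral,
\[
\mathrm{P}\!\!\int_{-\infty}^{\infty}\frac{e^{zx}}{1-e^{\pi x}}\,dx=\cot z,\qquad 0<\re z<\pi .
\]
Subtracting its values at $z=\sigma$ and $z=\sigma-i\xi$, with $\xi$ real, gives
\begin{equation}
\frac{\sinh\xi}{\sinh(\xi+i\sigma)}
=\sin\sigma\int_{-\infty}^{\infty}(1-e^{-i\xi x})\,k(x)\,dx,
\qquad k(x)=\frac{e^{\sigma x}}{1-e^{\pi x}}.
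\end{equation}
We insert this identity, with $\xi=m\kappa$, in Eq.~(\ref{L}). The factor $r^m$ makes the sum and the integral absolutely convergent. Comparison with Eq.~(\ref{D}) yields
\begin{equation}
L=\sin\sigma\int_{-\infty}^{\infty}\big[D'(\varphi_0)-D'(\varphi_0-\kappa x)\big]k(x)\,dx .
\end{equation}

Let $G(x)=D(\varphi_0)-D(\varphi_0-\kappa x)$. Because $\varphi_0$ is a global maximum, $D'(\varphi_0)=0$ and $G\ge0$. The function $G$ is bounded, is not identically zero, and is $O(x^2)$ at the origin. The kernel $k$ is $O(1/x)$ at the origin and decays exponentially at both infinities. We can thus integrate by parts on each half line without boundary terms:
\begin{equation}
L=-\frac{\sin\sigma}{\kappa}\int_{-\infty}^{\infty}G'k\,dx
=\frac{\sin\sigma}{\kappa}\int_{-\infty}^{\infty}G(x)\,
\frac{e^{\sigma x}\,[\sigma+(\pi-\sigma)e^{\pi x}]}{(1-e^{\pi x})^2}\,dx>0 .
\end{equation}
Hence $\lambda(E)>0$ for every real $E$.

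\end{document}
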